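\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{introconstr}{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathcal R}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\MM{{\mathfrak M}}
\def\Cl{{\rm Cl}}
\def\Pic{{\rm Pic}}
\def\Hom{{\rm Hom}}
\def\Spec{{\rm Spec}\,}
\def\div{{\rm div}}
\def\dl{{\rm dl}}
\def\quot{/\!\!/}
\def\bangle#1{{\langle #1 \rangle}}

\title{Iteration of Cox rings in positive characteristic}
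\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, passing repeatedly to the Cox ring turns a log terminal singularity into a factorial one. We prove this for strongly $F$-regular singularities of any dimension in any characteristic $p>0$, with no torus action required. For a quasicone of $F$-signature $s$, the number of steps is at most $\log_p(1/s)$ plus a constant depending on $p$, and the value $\log_p(1/s)$ is attained. In contrast to the complex case, the number of steps is unbounded in dimension three, and there are canonical singularities for which the iteration never stops. The presentation as a quotient by a solvable linearly reductive group exists for $s>1/p^2$ and can fail for $s=1/p^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let us first look at the situation over the complex numbers. In the chain of surface singularities
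$$
\CC^2 \ \longrightarrow \ A_1 \ \longrightarrow \ D_4 \ \longrightarrow \ E_6 \ \longrightarrow \ E_7,
$$
each term is the total coordinate space, that is, the spectrum of the Cox ring, of the next one. Arzhantsev, Braun, Hausen and Wrobel~\cite{ABHW} showed that every affine log terminal variety with a torus action of complexity one and an attractive fixed point is the end of such a chain starting with a factorial variety. They also showed that the composed map is the quotient by a solvable reductive group. Hausen and Wrobel~\cite{HW} determined all varieties of complexity one admitting such a chain. Braun~\cite[Thm.~3]{Br} treated klt quasicones of any complexity and varieties of Fano type. Braun and Moraga treated all klt singularities and bounded the length of the chain in terms of the dimension, and even of the complexity~\cite[Thms.~2, 3, 12]{BM}.

In this article we determine what becomes of these three statements, termination, boundedness and the quotient presentation, in characteristic $p>0$. The new feature is that $p$-torsion in the class group produces inseparable covers, which fundamental groups do not detect.

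We fix an algebraically closed field $k$ of characteristic $p$. A \emph{quasicone} is the spectrum of a normal, finitely generated, $\ZZ_{\ge 0}$-graded $k$-domain with degree zero part~$k$. By a \emph{singularity} we mean either a quasicone or the spectrum of an $F$-finite Noetherian normal local domain of characteristic $p$. The usual counterpart of log terminality is strong $F$-regularity. It is equivalent to positivity of the \emph{$F$-signature} $s(X) \in [0,1]$, taken at the vertex or the closed point. Set
$$
c_p \ := \ \max_\Gamma \, \bigl( \dl(\Gamma) - \log_p |\Gamma| \bigr),
$$
where $\Gamma$ runs through the finite solvable groups of order prime to $p$ and $\dl$ is the derived length. We have $c_2=0$. Moreover, $c_p$ is finite and of size $O(\log\log p)$, because a non-trivial $\Gamma$ has composition length greater than $9^{(\dl(\Gamma)-3)/9}$; see~\cite{Gl}.

\begin{introthm}
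\label{thm:iteration}
Let $X_0$ be a strongly $F$-regular singularity of $F$-signature $s$. Then Cox rings can be iterated on $X_0$, and every iteration ends with a factorial ring: we obtain a chain
$$
X_\ell \ \longrightarrow \ X_{\ell-1} \ \longrightarrow \ \cdots \ \longrightarrow \ X_1 \ \longrightarrow \ X_0
$$
of total coordinate spaces, all strongly $F$-regular and of finite type over $X_0$, in which $X_\ell$ is the only factorial member. The length $\ell$ is bounded as follows.
\begin{enumerate}
\item
We always have $\ell \le \lceil \log_2(1/s) \rceil$.
\item
If $X_0$ is a quasicone, then the chain is unique, consists of quasicones, and
$$
\ell \ \le \ \lceil \log_p(1/s) + c_p \rceil .
$$
If in addition the torsion subgroup of $\Cl(X_0)$ is a $p$-group, then we have $\ell \le \lceil \log_p(1/s) \rceil$.
\end{enumerate}
\end{introthm}

No $\QQ$-Gorenstein assumption is made. Termination for globally $F$-regular projective varieties follows, see Corollary~\ref{cor:global}. The bounds are tested on two series of hypersurfaces, modelled on the exchange relations of cluster algebras of rank two~\cite{FZ}.

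\begin{introconstr}
\label{constr:series}
Choose a polynomial ring $B$ and monomials $b_0,b_1 \in B$ in one of the following ways:
$$
\begin{array}{llll}
\text{\emph{Type A}:} \quad & B := k[u,v], \quad & b_0 := u, \quad & b_1 := v,
\\[2pt]
\text{\emph{Type B}:} \quad & B := k[u], \quad & b_0 := u^p, \quad & b_1 := u^{p+1}.
\end{array}
$$
For $j \ge 0$, set $b_{j+2} := b_j^p$ and
$$
P_j \ := \ B[x,y,z] \, / \, \bangle{xyz - b_jx - y^p - b_{j+1}}.
$$
\end{introconstr}

\begin{introthm}
\label{thm:sharp}
For every $p$ and $j$, the variety $\Spec P_j$ is a strongly $F$-regular quasicone.
\begin{enumerate}
\item
In Type~A, it has dimension four and $F$-signature $p^{-j}$, its class group is a $p$-group, and its Cox ring iteration has length exactly $j$.
\item
In Type~B, it has dimension three and its Cox ring iteration has length at least $j$.
\end{enumerate}
\end{introthm}

Thus the last bound of Theorem~\ref{thm:iteration} is attained for every length in every characteristic, and all three bounds are attained for every length if $p=2$. For odd $p$, we do not claim that the additive constant $c_p$ is the best possible. Theorem~\ref{thm:sharp} also shows that the bounds of Braun and Moraga have no analogue in any positive characteristic, already in dimension three and complexity two.

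Next, strong $F$-regularity cannot be weakened to log terminality in Theorem~\ref{thm:iteration}, not even for $F$-pure singularities.

\begin{introthm}
\label{thm:periodic}
Let $R$ be the local ring at the origin of the hypersurface
$$
V\bigl(x_0 x_1 \cdots x_p - (x_0+x_1+ \cdots + x_p)^p\bigr) \ \subseteq \ \AA^{p+1}.
$$
Then $R$ is canonical and $F$-pure with $\Cl(R) \cong (\ZZ/p\ZZ)^p$, and every Cox ring of $R$ is isomorphic to $R^{1/p}$ as an $R$-algebra. In particular, the Cox ring iteration is the infinite chain of Frobenius morphisms.
\end{introthm}

For $p=2$, this is the rational double point $D_4^1$; see~\cite{LMM} for a study of torsors over rational double points.

Finally, we turn to quotients. A \emph{solvable presentation} of a quasicone $X$ is an isomorphism $X \cong X' \quot G$ of the following kind: $X'$ is a factorial affine variety with only constant units, $G$ is a solvable linearly reductive affine group scheme of finite type, and $X' \to X$ restricts to a $G$-torsor $U' \to U$ between open sets with complements of codimension at least two.

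\begin{introthm}
\label{thm:quotient}
The following statements hold in every characteristic $p>0$.
\begin{enumerate}
\item
Every quasicone $X$ with $s(X) > 1/p^2$ has a solvable presentation $X \cong X_\ell \quot G$, where $X_\ell$ is the factorial quasicone of Theorem~\ref{thm:iteration}.
\item
The quasicone $V(xyz - u^px - v^p) \subseteq \AA^5$ has a torus action of complexity one and $F$-signature $1/p^2$. It has no solvable presentation.
\end{enumerate}
\end{introthm}

The closest earlier work in positive characteristic is that of Carvajal-Rojas~\cite{CR}, who bounded towers of finite quasitorsors by means of the $F$-signature. For Theorem~\ref{thm:iteration}, we combine his transformation rule with Braun's separation of a Cox ring into a finite part and a torus part~\cite[Lemma~1]{Br}. As an input, we need class groups and divisorial algebras to be finitely generated; compare~\cite[Conj.~1.4]{AHP}. Lacking a published reference, we include proofs of these auxiliary statements in Section~\ref{sec:existence}. The group in Theorem~\ref{thm:quotient} is obtained by lifting automorphisms, as in~\cite{ABHW}. The threshold $1/p^2$ comes from an obstruction in codimension two, see Lemma~\ref{lem:rigid}.

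\tableofcontents

\section{Divisorial algebras}

Throughout, $q$ denotes a power of $p$. For a Noetherian normal domain $R$ with fraction field $Q$ and a Weil divisor $D$, we write $R(D) \subseteq Q$ for the module of sections. A Noetherian $F$-finite domain $R$ is \emph{strongly $F$-regular} if for every $0 \ne c \in R$ and all large $q$ there is an $R$-linear map $R^{1/q} \to R$ sending $c^{1/q}$ to $1$. We use the words quasicone and singularity also for the coordinate rings.

\begin{remark}
\label{rem:facts}
We will use the following standard facts.
\begin{enumerate}
\item
Strongly $F$-regular domains are excellent, normal and Cohen--Macaulay, and the property passes to localizations and direct summands. It suffices to check the definition for one $q$ and one $c \ne 0$ with $R_c$ regular; see~\cite[Thms.~3.1, 3.3]{HH1}.
\item
Let $R$ be $F$-finite and local with residue field $\kappa$, and set $d := \dim(R) + \log_p[\kappa:\kappa^p]$. If $R$ is a domain, then $p^d = [Q^{1/p}:Q]$. The \emph{free rank} ${\rm frk}(N)$ of a finite module $N$ is the largest rank of a free summand. It equals the colength of the submodule of those elements which every linear form sends to the maximal ideal. The $F$-signature is
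$$
s(R) \ := \ \lim_{e \to \infty} {\rm frk}(F^e_*R)/p^{ed}.
$$
It is positive exactly for strongly $F$-regular $R$, and it equals one exactly for regular $R$; see~\cite{AL,HL} and~\cite[Sec.~2.1]{CR}. Over a domain, ${\rm frk}(F^e_*N)/p^{ed}$ tends to ${\rm rank}(N) \, s(R)$; see~\cite[Thm.~4.11]{Tu}.
\item
A quasicone $R$ with vertex $\mm$ satisfies $R^* = k^*$ and $\Cl(R) \cong \Cl(R_\mm)$, and every class is represented by a graded module~\cite[\S 10]{Fo}. Strong $F$-regularity of a positively graded ring can be checked at the vertex.
\item
If $R$ is normal, then the $Q$-linear extension of any $R$-linear map $R^{1/q} \to R$ sends $R(qD)^{1/q}$ to $R(D)$. One checks this at the primes of height one.
\end{enumerate}
\end{remark}

\begin{definition}
Let $R$ be a Noetherian normal domain and $K$ a finitely generated abelian group. A \emph{divisorial $R$-algebra} is a $K$-graded ring $A = \bigoplus A_w$ such that $A_0 = R$, each $A_w$ is a finite reflexive $R$-module of rank one, and the maps $A_w \otimes A_{w'} \to A_{w+w'}$ are bijective at all primes of height one. Its \emph{type} is the homomorphism
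$$
\tau \colon K \ \to \ \Cl(R), \qquad w \ \mapsto \ [A_w].
$$
We call $A$ \emph{pointed} if $\tau$ is injective, and a \emph{Cox ring} of $R$ if $\tau$ is bijective.
\end{definition}

Note that $A_w$ is free if and only if it contains a unit of $A$. So $A$ is pointed if and only if all its homogeneous units are of degree zero.

\begin{construction}
\label{constr:presentation}
Compare~\cite[Sec.~1.4.2]{ADHL}. Given $\tau \colon K \to \Cl(R)$, choose a surjection $\ZZ^r \to K$ with kernel $\Lambda$ and divisors $D_u$ depending linearly on $u \in \ZZ^r$ and representing $\tau$. Choose a homomorphism $\chi \colon \Lambda \to Q^*$ with $\div(\chi(u)) = D_u$. Then
$$
\Bigl( \, \bigoplus_{u \in \ZZ^r} R(D_u)t^u \Bigr) \Big/ \bangle{\chi(u)^{-1}t^u - 1; \ u \in \Lambda}
$$
is a divisorial algebra of type $\tau$. Every divisorial algebra $A$ of type $\tau$ arises in this way from the given $D_u$: identifications of $R(D_u)$ with components of $A$ for the basis vectors $u$ extend multiplicatively to all of $\ZZ^r$. Two choices of $\chi$ differ by a homomorphism $\Lambda \to R^*$. If $R^*=k^*$, then this homomorphism extends to $\ZZ^r$. Hence, over a quasicone, a divisorial algebra is determined up to isomorphism by its type.
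\end{construction}

We discuss the cases of a lattice and of a finite group separately. The third item below goes back to Watanabe~\cite{Wa}.

\begin{lemma}
\label{lem:lattice}
Let $M$ be a lattice and $A = \bigoplus_{w \in M} R(D_w)t^w \subseteq Q[M]$ a finitely generated divisorial $R$-algebra of type $\tau$.
\begin{enumerate}
\item
The ring $A$ is a normal domain, and its primes of height one lie over primes of height at most one. The pullback $D \mapsto \widetilde D$ of divisors satisfies $A(\widetilde D) = \bigoplus R(D+D_w)t^w$ and induces an isomorphism $\Cl(R)/\tau(M) \cong \Cl(A)$.
\item
If $A$ is pointed, then $A^*=R^*$, and every Cox ring of $A$ becomes a Cox ring of $R$ after refining its grading.
\item
If $R$ is strongly $F$-regular, then so is $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a prime $P \subseteq R$ of height one, we have $A \otimes R_P \cong R_P[M]$, and $P$ generates a prime of height one in this ring. Let $\widetilde P$ be its contraction to $A$. Then $A$ is the locally finite intersection of $Q[M]$ and the discrete valuation rings $A_{\widetilde P}$. Thus $A$ is normal and its prime divisors are those of $Q[M]$ and the $\widetilde P$. The ring $Q[M]$ is factorial, its units are the $at^w$ with $a \in Q^*$, and the divisor of $at^w$ on $\Spec A$ is the pullback of $\div(a)+D_w$. This gives~(i) and the first part of~(ii).

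Present a Cox ring of $A$ as in Construction~\ref{constr:presentation}, using pullbacks $\widetilde E_u$, where $u \in \ZZ^r$, and a homomorphism $\chi$ on $\Lambda \subseteq \ZZ^r$. It is then a factor ring of
$$
\bigoplus_{(w,u) \in M \oplus \ZZ^r} R(D_w+E_u)t^{(w,u)}.
$$
Each $\chi(u)$ is a unit of $Q[M]$ and hence homogeneous of some degree $w(u) \in M$. So the relations set homogeneous units of the degrees $(-w(u),u)$, where $u \in \Lambda$, equal to one. These degrees lie in the kernel of the surjection $M \oplus \ZZ^r \to \Cl(R)$. As $\tau$ is injective, that kernel projects injectively to $\Lambda$, so they exhaust it. This proves~(ii).

For~(iii), choose $0 \ne c \in R$ vanishing on all $D_w$ such that $R_c$ is regular. Then $A_c = R_c[M]$ is regular. Take $\psi \colon R^{1/q} \to R$ with $\psi(c^{1/q})=1$. Send $a^{1/q}t^{w/q}$ to $\psi(a^{1/q})t^{w/q}$ if $w \in qM$ and to zero otherwise. By Remark~\ref{rem:facts}~(iv), this defines an $A$-linear map $A^{1/q} \to A$. It sends $c^{1/q}$ to $1$, and Remark~\ref{rem:facts}~(i) applies.
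\end{proof}

For cyclic groups, the next statement is~\cite[Thm.~C]{CR}; we repeat the argument for arbitrary finite groups.

\begin{lemma}
\label{lem:finite}
Let $(R,\mm)$ be a strongly $F$-regular local ring and $A$ a pointed divisorial $R$-algebra graded by a finite group $E$. Then $A$ is a strongly $F$-regular local ring with $s(A) = |E| \, s(R)$.
\end{lemma}

\begin{proof}
As $A$ is pointed, $A_wA_{-w} \subseteq \mm$ holds for $w \ne 0$. Thus $\MM := \mm \oplus \bigoplus_{w \ne 0} A_w$ is an ideal. Each of its homogeneous elements has a power in $\mm$. So $A$ is local with maximal ideal $\MM$ and residue field $R/\mm$.

The projection $\pi \colon A \to R$ freely generates the $A$-module $\Hom_R(A,R)$, because $A_{-w}$ is dual to $A_w$. Hence, for a finite $A$-module $N$, composing with $\pi$ gives a bijection $\Hom_A(N,A) \to \Hom_R(N,R)$. Since $\pi^{-1}(\mm) = \MM$, the free ranks of $N$ over $A$ and over $R$ coincide. We apply this to $N = F^e_*A$. Remark~\ref{rem:facts}~(ii) gives $s(A) = |E| \, s(R) > 0$ and thus the assertion.
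\end{proof}

In particular, the torsion subgroup of $\Cl(R)$ has order at most $1/s(R)$, as shown by Polstra~\cite{Po} and Martin~\cite{Ma}.

\begin{lemma}
\label{lem:split}
Let $R$ be a strongly $F$-regular singularity and $A$ a finitely generated pointed divisorial $R$-algebra graded by $K$. Let $E \subseteq K$ be the torsion subgroup and $R' := \bigoplus_{w \in E} A_w$.
\begin{enumerate}
\item
The ring $R'$ is a strongly $F$-regular singularity with $s(R') = |E| \, s(R)$.
\item
With its $K/E$-grading, $A$ is a pointed divisorial $R'$-algebra. Its type sends $w+E$ to the pullback of $[A_w]$.
\item
If $R$ is a quasicone, then so are $R'$ and $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the local case, (i) is Lemma~\ref{lem:finite}. Let $R$ be a quasicone with vertex $\mm$. The same lemma applies to $R' \otimes R_\mm$, so $R'$ is a domain. Present $R'$ as in Construction~\ref{constr:presentation} with graded modules $R(D_u)$. Then the $\chi(u)$ are homogeneous. Extending $\deg \circ \chi$ to a homomorphism $\ZZ^r \to \QQ$, we extend the grading of $R$ to a $\QQ$-grading of $R'$ compatible with the $E$-grading. A non-zero element which is homogeneous for both gradings has a non-zero power in $R$. So it has positive degree, or it is a unit and hence lies in $R^*=k^*$. After scaling degrees, $R'$ is positively graded and $R' \otimes R_\mm$ is its local ring at the vertex. This proves~(i) and the first half of~(iii).

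For~(ii), let $A_{w+E}$ be the sum of all $A_{w+e}$ with $e \in E$. This $R'$-module is the intersection of its localizations at the primes $P \subseteq R$ of height one, and each of these is generated over $R' \otimes R_P$ by a unit of degree $w$. Thus $A$ is divisorial over $R'$ of the asserted type. If $A_{w+E} \cong R'$, then $A_{w+E}$ has a free summand over $R_\mm$. So some $A_{w+e}$ is free over $R_\mm$, which implies $w \in E$.

Finally, if $R'$ is a quasicone, then $A$ is graded by the lattice $\ZZ \oplus K/E$ with degree zero part $k$, and $A^* = k^*$ holds by Lemma~\ref{lem:lattice}. Hence there are no non-zero elements of opposite non-zero degrees, and the weight cone contains no line. A linear form which is positive on all non-zero weights turns $A$ into a quasicone.
\end{proof}

\section{Existence of the Cox ring}
\label{sec:existence}

This section provides the two finiteness statements needed to perform a single step of the iteration.

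\begin{proposition}
\label{prop:fg}
Every divisorial algebra over a strongly $F$-regular domain $R$ is a finitely generated $R$-algebra.
\end{proposition}

In the following two lemmas, $R$ is strongly $F$-regular and $p^d = [Q^{1/p}:Q]$. The first one is well known, compare~\cite{PT}.

\begin{lemma}
\label{lem:constants}
There are $0 \ne c \in R$ and a power $q_0$ of $p$ with the following properties.
\begin{enumerate}
\item
For every $q$, there is a free $R$-module $\Phi_q$ with $cR^{1/q} \subseteq \Phi_q \subseteq R^{1/q}$.
\item
There is an $R$-linear map $\psi \colon R^{1/q_0} \to R$ with $\psi(c^{1/q_0}) = 1$.
\item
For $q \ge q_0$, the module $R^{1/q}$ surjects onto a free module of rank $(q/q_0)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0 \ne b \in R$ and a free module $\Phi_p$ with $bR^{1/p} \subseteq \Phi_p \subseteq R^{1/p}$. Inductively, $\Phi_{pq} := \Phi_p \cdot \Phi_q^{1/p}$ is free and contains $b^{1+1/p+ \cdots + 1/q}R^{1/pq}$. So $c := b^2$ satisfies~(i), and~(ii) holds for a suitable $q_0$. Multiplication by $c$ is a map $R^{q_0/q} \to \Phi_{q/q_0}$ whose image contains $c\,\Phi_{q/q_0}$. Taking $q_0$-th roots and applying $\psi$ to each coordinate gives~(iii).
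\end{proof}

\begin{lemma}
\label{lem:valuation}
Let $D$ be an effective divisor, $A_n := R(nD)t^n$ and $N \ge 1$. Let $\nu$ be a normalized discrete valuation of $Q(t)$ whose ring $V$ contains $A_0, \ldots, A_N$, and let $\mu$ be the minimum of $\nu$ on $A_1 \cup \ldots \cup A_N$. Then, for all $m \ge 1$ and $0 \ne f \in A_m$, we have
$$
\frac{\mu}{q_0^d} \ \le \ \frac{\nu(f)}{m} + \frac{\nu(c)}{N}.
$$
\end{lemma}

\begin{proof}
For $q \ge q_0$, the field $W := Q^{1/q}(t)$ has dimension $q^d$ over $Q(t)$. For finite $V$-submodules $L,L'$ spanning $W$, set
$$
[L:L'] \ := \ {\rm length}(L/L\cap L') - {\rm length}(L'/L \cap L').
$$
This index is additive, and $[L:\theta L] = \nu(\det \theta)$ holds for every linear automorphism $\theta$ of $W$. Consider
$$
L_n := V \cdot R(qnD)^{1/q} \, t^n,
\qquad
T_j := L_0 + \cdots + L_j,
\qquad
T_j^+ := L_1 + \cdots + L_j.
$$
Remark~\ref{rem:facts}~(iv), applied to the coordinates of the map $c \colon R^{1/q} \to \Phi_q$, shows $cR(qnD)^{1/q} \subseteq R(nD)\Phi_q$. Thus $cL_n \subseteq L_0$ holds for $n \le N$, and we obtain
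\begin{equation}
\label{eq:upper}
[T_N:T_0] \ \le \ q^d \nu(c).
\end{equation}

Let $1 \le j \le N$ and $a := (q/q_0)^d$. The surjection $R^{1/q} \to R^a$ extends to a linear map $W \to Q(t)^a$. By Remark~\ref{rem:facts}~(iv), it sends $T_j$ onto $V^a$ and $T_j^+$ to vectors all of whose entries have valuation at least $\mu$. Hence $[T_j:T_j^+] \ge a\mu$.

Write $q = im+r$ with $0 \le r < m$. Since $t \in A_1$, we have $g := f^it^r \in A_q$. Multiplication by $\theta := g^{1/q} \in W$ sends $T_{j-1}$ into $T_j^+$, and its determinant has valuation $q^{d-1}\nu(g)$. Therefore
$$
[T_j:T_{j-1}]
\ = \
[T_j:\theta T_{j-1}] - [T_{j-1}:\theta T_{j-1}]
\ \ge \
a\mu - q^{d-1}\nu(g).
$$
Summing over $j$ and comparing with~\eqref{eq:upper} gives $\mu/q_0^d \le \nu(g)/q + \nu(c)/N$. For $q \to \infty$, the term $\nu(g)/q$ tends to $\nu(f)/m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fg}]
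Let $D$ and $A_n$ be as in Lemma~\ref{lem:valuation} and set $N := (d+1)q_0^{d+1}$. We claim that every $0 \ne f \in A_m$ with $m>N$ lies in $\sum_{n=1}^N A_nA_{m-n}$. The argument follows the tight closure proof of the Brian\c{c}on--Skoda theorem~\cite{HH2}.

As $c$ and $q_0$ keep their properties under localization, we may assume that $R$ is local. Set $C := R[A_1, \ldots, A_N,f]$ and let $J \subseteq C$ be the ideal generated by $A_1, \ldots, A_N$. For every discrete valuation $\nu$ of $Q(t)$ which is non-negative on $C$, Lemma~\ref{lem:valuation} yields
$$
(d+1)q_0 \, \nu(J) \ \le \ \nu(f)+\nu(c) \ \le \ \nu(cf^{q_0}).
$$
So $cf^{q_0}$ is integral over $J^{(d+1)q_0}$; see~\cite[Sec.~6.8]{HS}. Hence a fixed power of $J$ multiplies $(cf^{q_0})^{q/q_0}$ into $J^{(d+1)q}$ for all $q \ge q_0$.

The local ring of $C$ at its homogeneous maximal ideal has dimension at most $d+1$. After a faithfully flat extension making the residue field infinite, $J$ has there a reduction $I$ with $d+1$ generators~\cite[Ch.~8]{HS}. A fixed power of $J$ multiplies $J^{(d+1)q}$ into $I^{(d+1)q}$, which is contained in the Frobenius power $J^{[q]}$. Containments of homogeneous ideals descend to $C$, and $t \in J$. So there is an $r$ with
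$$
t^r c^{q/q_0} f^q \ \in \ J^{[q]} \qquad \text{for all } q \ge q_0.
$$
Fix $0 \ne h \in R(-rD)$ and generators $g_i \in A_{n_i}$ of $J$, where $1 \le n_i \le N$. Multiplying by $ht^{-r}$, we arrive at
$$
h c^{q/q_0} f^q \ = \ \sum g_i^q h_i, \qquad h_i \in A_{q(m-n_i)}.
$$
For large $q$, some $R^{1/q_0}$-linear map $R^{1/q} \to R^{1/q_0}$ sends $h^{1/q}$ to $1$. Composing it with $\psi$ gives $\varphi \colon R^{1/q} \to R$ with $\varphi(h^{1/q}c^{1/q_0})=1$. We extend $\varphi$ linearly over $Q(t)$ and apply it to the $q$-th root of the last equation. This gives $f = \sum g_i \varphi(h_i^{1/q})$ with $\varphi(h_i^{1/q}) \in A_{m-n_i}$, as claimed.

Every divisor on $\Spec R$ is equivalent to an effective one. Applying the claim to the classes of $D$ and $-D$ settles the case of the grading group $\ZZ$. For $\ZZ^r$, we use induction: by Lemma~\ref{lem:lattice}~(i) and~(iii), the algebra is a $\ZZ$-graded divisorial algebra over its strongly $F$-regular subalgebra given by $\ZZ^{r-1}$. The general case follows from Construction~\ref{constr:presentation}.
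\end{proof}

\begin{proposition}
\label{prop:class}
The divisor class group of a strongly $F$-regular singularity is finitely generated.
\end{proposition}

\begin{proof}
It suffices to treat a local ring $(R,\mm)$. Its strict henselization $R^{\rm sh}$ satisfies $(R^{\rm sh})^{1/q} = R^{1/q} \otimes_R R^{\rm sh}$ and is thus strongly $F$-regular by Remark~\ref{rem:facts}~(i). Faithful flatness shows that $\Cl(R) \to \Cl(R^{\rm sh})$ is injective. So we may assume $R = R^{\rm sh}$.

Let $M \subseteq \Cl(R)$ be a lattice of finite rank, $M'$ the group of classes having a positive multiple in $M$, and $A$ the pointed divisorial algebra given by $M$. It is finitely generated and strongly $F$-regular, and $\MM := \mm \oplus \bigoplus_{w \ne 0}A_w$ is its unique maximal homogeneous ideal. By Lemma~\ref{lem:lattice}, every class in $\Cl(A) = \Cl(R)/M$ is represented by a graded module. The graded Nakayama lemma shows that $\Cl(A) \to \Cl(A_\MM)$ is injective. The latter group has finite torsion by Lemma~\ref{lem:finite}. Thus $M'/M$ is finite and $M'$ is finitely generated.

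It remains to bound the rank of $M$. Take a prime number $r \ne p$ and let $U \subseteq \Spec R$ be the regular locus. As $\Cl(R)/M'$ is torsion free, the Kummer sequence gives
$$
M'/rM' \ \subseteq \ \Pic(U)/r\Pic(U) \ \subseteq \ H^2_{\text{\'et}}(U,\mu_r).
$$
By Gabber's theorem, higher direct images of $\mu_r$ under morphisms of finite type between Noetherian quasi-excellent $\ZZ[1/r]$-schemes are constructible~\cite[Exp.~XIII]{ILO}. Since $R$ is strictly henselian, the group on the right is a stalk of such a sheaf and hence finite. It does not depend on $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iteration}}

We compare the chain of Cox rings with a tower of finite covers. For quasicones, we then separate the tame part of this tower from the inseparable part.

\begin{proposition}
\label{prop:tower}
Let $R$ be a strongly $F$-regular singularity and set $\RR_0 := R_0 := R$. One can successively choose Cox rings $\RR_{i+1}$ of $\RR_i$. For any such choice, the $\RR_i$ are finitely generated, strongly $F$-regular $R$-algebras, and there are finite extensions of strongly $F$-regular singularities $R_0 \subseteq R_1 \subseteq \cdots$ with the following properties.
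\begin{enumerate}
\item
The ring $\RR_i$ is a pointed divisorial $R_i$-algebra graded by a lattice $M_i \subseteq \Cl(R_i)$.
\item
The ring $\RR_{i+1}$ is a Cox ring of $R_i$, and $R_{i+1}$ is its subalgebra given by the torsion subgroup $E_i \subseteq \Cl(R_i)$. We have $s(R_{i+1}) = |E_i| \, s(R_i)$.
\item
There is a smallest $m$ with $E_m=0$. The smallest $\ell$ with $\RR_\ell$ factorial equals $m$ or $m+1$, and in the second case $s(R_m)<1$.
\end{enumerate}
If $R$ is a quasicone, then all $R_i$ and $\RR_i$ are quasicones and unique up to isomorphism.
\end{proposition}

\begin{proof}
Item~(i) holds for $i=0$ with $M_0=0$. Suppose that it holds for $i$. By Proposition~\ref{prop:fg} and Lemma~\ref{lem:lattice}, the ring $\RR_i$ is finitely generated and strongly $F$-regular with
\begin{equation}
\label{eq:class}
\Cl(\RR_i) \ \cong \ \Cl(R_i)/M_i.
\end{equation}
This group is finitely generated by Proposition~\ref{prop:class}, so $\RR_i$ has a Cox ring. Any such $\RR_{i+1}$ is a Cox ring of $R_i$ by Lemma~\ref{lem:lattice}~(ii). Now Proposition~\ref{prop:fg} and Lemma~\ref{lem:split} give~(ii) for $i$ and~(i) for $i+1$. The supplement follows from Lemma~\ref{lem:split}~(iii) and Construction~\ref{constr:presentation}.

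Since $0 < s(R_i) \le 1$, some $E_m$ vanishes. Then $R_{m+1}=R_m$ and $M_{m+1} = \Cl(R_m)$, so $\RR_{m+1}$ is factorial. For $i<m$, the group $E_i \ne 0$ embeds into~\eqref{eq:class}, so $\RR_i$ is not factorial. Finally, if $s(R_m)=1$, then $R_m$ is regular, $\Cl(R_m)=0$ holds, and $\RR_m$ is factorial.
\end{proof}

\begin{construction}
\label{constr:tame}
Let $R$ be a strongly $F$-regular quasicone and $S_0 := R$. Let $E_i' \subseteq \Cl(S_i)$ be the group of elements of finite order prime to $p$, and let $S_{i+1}$ be the pointed divisorial $S_i$-algebra given by $E_i'$. By Lemma~\ref{lem:split}, all $S_i$ are strongly $F$-regular quasicones and there is a smallest $\delta$ with $E'_\delta=0$. We call $S := S_\delta$ the \emph{tame cover} of $R$.
\end{construction}

\begin{proposition}
\label{prop:tame}
Let $R$ be a strongly $F$-regular quasicone with tame cover $S$.
\begin{enumerate}
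\item
The extension $R \subseteq S$ is Galois and \'etale over the smooth locus. Its group $\Gamma$ is solvable of order prime to $p$, and we have $\dl(\Gamma) = \delta$ and $s(S) = |\Gamma| \, s(R)$.
\item
For every $i$, the ring $R_i$ is a purely inseparable extension of $S_i$, and $E_i'$ is isomorphic to the prime-to-$p$ part of $E_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The extension $S_i \subseteq S_{i+1}$ is Galois with group $\Hom(E_i',k^*)$ and \'etale over the smooth locus. Every $R$-automorphism of $S_i$ preserves $E_i'$. By the uniqueness statement of Construction~\ref{constr:presentation}, it lifts to $S_{i+1}$. Counting automorphisms, we see that all $S_i$ are Galois over $R$.

Let $\Gamma_i$ be the Galois group of $S$ over $S_i$. Then $\Gamma_{i+1}$ contains $[\Gamma_i,\Gamma_i]$. The eigenspaces in $S$ of the characters of $\Gamma_i$ form a divisorial $S_i$-algebra, because the extension is \'etale in codimension one and of degree prime to $p$. This algebra is pointed, because $S^*=k^*$. Thus $\Gamma_i$ has at most $|E_i'| = [\Gamma_i:\Gamma_{i+1}]$ characters. We conclude $\Gamma_{i+1} = [\Gamma_i,\Gamma_i]$. Together with Lemma~\ref{lem:split}, this proves~(i).

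For~(ii), assume $S_i \subseteq R_i \subseteq S_i^{1/q}$. The kernel and the cokernel of the pullback $\Cl(S_i) \to \Cl(R_i)$ are killed by $q$. So it identifies $E_i'$ with the prime-to-$p$ part of $E_i$. The reflexive hull $C$ of $S_{i+1} \otimes_{S_i} R_i$ is a pointed divisorial $R_i$-algebra for this subgroup. By uniqueness, it is isomorphic to the corresponding subalgebra of $R_{i+1}$. Both $S_{i+1} \subseteq C$ and $C \subseteq R_{i+1}$ are purely inseparable, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
Set $X_i := \Spec \RR_i$. In view of Proposition~\ref{prop:tower}, only the bounds remain to be shown. Suppose that $s(R_m) \ge \beta^{m-\xi}$ holds with real numbers $\beta>1$ and $\xi$. Then $m \le \xi$, and even $m<\xi$ if $\ell=m+1$. In both cases we obtain $\ell \le \lceil \xi \rceil$.

We have $s(R_m) = s \, |E_0| \cdots |E_{m-1}| \ge 2^m s$, which gives~(i). For a quasicone, Proposition~\ref{prop:tame} shows that $m \ge \delta$, that $|\Gamma|$ divides $|E_0| \cdots |E_{\delta-1}|$ and that $E_\delta, \ldots, E_{m-1}$ are non-trivial $p$-groups. Thus $s(R_m) \ge s \, |\Gamma| \, p^{m-\delta}$, and consequently
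$$
\ell \ \le \ \bigl\lceil \log_p(1/s) + \dl(\Gamma) - \log_p|\Gamma| \bigr\rceil.
$$
This gives~(ii); note that $\Gamma$ is trivial if the torsion of $\Cl(X_0)$ is a $p$-group.
\end{proof}

\begin{corollary}
\label{cor:global}
For every globally $F$-regular projective variety $Y$ over $k$, the Cox ring iteration exists and ends with a factorial strongly $F$-regular quasicone.
\end{corollary}

\begin{proof}
We may assume $\dim(Y)>0$. For an ample Cartier divisor $H$, the ring $R := \bigoplus_{n \in \ZZ} \Gamma(Y,\OO_Y(nH))$ is a strongly $F$-regular quasicone~\cite[Prop.~5.3]{SS}, and pullback gives $\Cl(R) \cong \Cl(Y)/\ZZ H$. The proof of Lemma~\ref{lem:lattice}~(ii), with $Y$ as the base, shows that the Cox ring of $R$ is that of $Y$. Now Theorem~\ref{thm:iteration} applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:sharp} and~\ref{thm:periodic}}

The rings $P_j$ of Construction~\ref{constr:series} are positively graded. Indeed, in both types we can grade $B$ such that $\deg(b_0)=p$ and $\deg(b_1)=p+1$. The numbers $\beta_j := \deg(b_j)$ then satisfy $\beta_j < \beta_{j+1} < p\beta_j$. The relation of $P_j$ is homogeneous for the positive rational degrees
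$$
\deg(x) = \beta_{j+1}-\beta_j, \qquad
\deg(y) = \beta_{j+1}/p, \qquad
\deg(z) = \beta_j - \beta_{j+1}/p.
$$

\begin{lemma}
\label{lem:cover}
Every $P_j$ is a strongly $F$-regular quasicone. For $j \ge 1$, the ring $P_{j-1}$ is a pointed divisorial $P_j$-algebra graded by $\ZZ/p\ZZ$.
\end{lemma}

\begin{proof}
In Type~A, the ring $P_0$ is the polynomial ring in $x,y,z,u$. In Type~B, its relation is $f = xyz-u^px-y^p-u^{p+1}$. As $\partial f/\partial u = -u^p$, the ring $P_0[1/u]$ is regular. The monomial $u(xyz)^{p-1}$ occurs in $uf^{p-1}$ with coefficient one, so $uf^{p-1} \notin \bangle{x^p,y^p,z^p,u^p}$. By Glassbrenner's criterion~\cite{Gb}, these two facts imply that $P_0$ is strongly $F$-regular.

Now let $j \ge 1$ and denote the variables of $P_{j-1}$ by $x',y',z'$. Define a $\ZZ/p\ZZ$-grading by giving degree $1$ to $z'$, degree $-1$ to $y'$ and degree $0$ to $x'$ and $B$. The relation of $P_{j-1}$ has degree zero. The degree zero part of $B[x',y',z']$ is generated over $B$ by
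$$
x := (z')^p, \qquad y := y'z'-b_{j-1}, \qquad z := x', \qquad \eta := (y')^p,
$$
subject to the single relation $x\eta = (y+b_{j-1})^p$. The relation of $P_{j-1}$ reads $\eta = yz-b_j$. Eliminating $\eta$ leaves us with
\begin{equation}
\label{eq:exchange}
x(yz-b_j) \ = \ (y+b_{j-1})^p \ = \ y^p+b_{j+1}.
\end{equation}
So $P_j$ is the degree zero part of $P_{j-1}$. By induction, it is strongly $F$-regular.

The homogeneous components of $P_{j-1}$ are reflexive over $P_j$, being summands of a finite normal extension. The set $V(x,\eta) \subseteq \Spec P_j$ is given by $x=0$, $y=-b_{j-1}$ and $b_{j-1}z+b_j=0$, so it has codimension two. Outside of it, $z'$ or $y'$ is a homogeneous unit whose degree generates $\ZZ/p\ZZ$. Thus $P_{j-1}$ is divisorial over $P_j$. It is pointed, because its units are constant.
\end{proof}

\begin{lemma}
\label{lem:classgroups}
Let $j \ge 1$. Then $\Cl(P_j) \cong \ZZ/p\ZZ$ holds in Type~A and $\Cl(P_j) \cong \ZZ/p\ZZ \oplus \ZZ$ holds in Type~B.
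\end{lemma}

\begin{proof}
Set $g := x$ in Type~A and $g := xu$ in Type~B, and let $C := B[x][1/g]$. With $y^* := xz-y^{p-1}$, we have
$$
P_j[1/g] \ = \ C[y,y^*] \, / \, \bangle{yy^* - h}, \qquad h := b_jx+b_{j+1}.
$$
The element $h$ is prime in $C$: it is linear in $x$, and its two coefficients are coprime in Type~A and units in Type~B. Hence $y$ is prime in $P_j[1/g]$. Inverting it gives $C[y^{\pm 1}]$. It follows that $P_j[1/g]$ is factorial with unit group $C^*$. Thus $\Cl(P_j)$ is the free abelian group on the components of $V(g)$ modulo the divisors of the variables dividing $g$.

By~\eqref{eq:exchange}, the set $V(x)$ is the prime divisor $D := V(x,y+b_{j-1})$. At its generic point $yz-b_j$ is a unit, so $y+b_{j-1}$ is a uniformizer and $\div(x) = pD$. This settles Type~A. In Type~B, we have in addition
$$
P_j/\bangle{u} \ = \ k[x,y,z] \, / \, \bangle{y(xz-y^{p-1})}.
$$
So $\div(u)$ is the sum of two distinct prime divisors, both different from $D$. They contribute a summand $\ZZ$.
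\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemmas~\ref{lem:cover} and~\ref{lem:classgroups}, for $j \ge 1$ the ring $P_{j-1}$ is the divisorial algebra given by the full torsion subgroup of $\Cl(P_j)$. Hence the tower of Proposition~\ref{prop:tower} for $R=P_j$ begins with
$$
P_j \ \subsetneq \ P_{j-1} \ \subsetneq \ \cdots \ \subsetneq \ P_0,
$$
and we obtain $\ell \ge m \ge j$. In Type~A, each of these rings is the Cox ring of the preceding one and $P_0$ is a polynomial ring. So $\ell=j$, and Lemma~\ref{lem:split} gives $s(P_j) = p^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $X$ be the hypersurface and $w := x_0+ \cdots + x_p$. On $X \setminus V(w)$, the functions $y_i := x_i/w$ satisfy $y_0+ \cdots + y_p=1$ and $w \, y_0 \cdots y_p=1$. They identify this set with an open subset of $\AA^p$. Its complement in $X$ is the union of the $(p-1)$-dimensional linear spaces $D_i := V(x_i,w)$. In particular, $X$ is integral.

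We show that $X$ is canonical. Blow up the origin of $\AA^{p+1}$ and write $x_i = \rho z_i$ in a chart, where one of the $z_i$ equals one. The strict transform $Y$ is given by
$$
\rho \, z_0 \cdots z_p \ = \ \zeta^p, \qquad \zeta := z_0+ \cdots + z_p.
$$
It is smooth where $\zeta \ne 0$. The hyperplanes $V(z_0), \ldots, V(z_p), V(\zeta)$ of $\PP^p$ have simple normal crossings. So at a point with $\zeta=0$, the variety $Y$ is \'etale locally the product of an affine space and a hypersurface $t_0 \cdots t_r = \zeta^p$. The latter is a normal Gorenstein toric variety and hence canonical. In particular, $X$ is normal away from the origin, and then everywhere by Serre's criterion. As $X$ has multiplicity $p$ at the origin of $\AA^{p+1}$, adjunction shows that $Y \to X$ is crepant. Thus $X$ is canonical.

The $D_i$ generate $\Cl(X)$, and we have $\div(x_i) = pD_i$ and $\div(w) = D_0+ \cdots + D_p$. So $\Cl(R)$ is a factor group of $(\ZZ/p\ZZ)^p$. Let $A$ be any Cox ring of $R$. Since $p$ kills the grading group, all $p$-th powers in $A$ lie in $R$, and we obtain a homomorphism of $R$-algebras
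$$
\varphi \colon A \ \to \ R^{1/p}, \qquad a \ \mapsto \ (a^p)^{1/p}.
$$
The component of degree $[D_i]$ contains an element $a_i$ with divisor of zeros $D_i$. Then $a_i^p \in R$ equals $x_i$ up to a unit. So the image of $\varphi$ contains $k$ and generators of the maximal ideal of $R^{1/p}$. As $R^{1/p}$ is finite over this image, $\varphi$ is surjective by Nakayama's lemma. Now $A$ is a torsion free $R$-module of rank $|\Cl(R)| \le p^p$, whereas $R^{1/p}$ has rank $p^p$. Hence $\varphi$ is an isomorphism and $\Cl(R) \cong (\ZZ/p\ZZ)^p$.

Being the degree zero part of $A$, the ring $R$ is a summand of $R^{1/p}$ and thus $F$-pure. As the ring $R^{1/p}$ is isomorphic to $R$, the same step repeats indefinitely.
\end{proof}

\section{Proof of Theorem~\ref{thm:quotient}}

An automorphism permutes the divisor classes and therefore lifts to the Cox ring. An infinitesimal action, however, may deform a divisorial module non-trivially. The following lemma excludes this when the singularities in codimension two are mild enough.

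\begin{lemma}
\label{lem:rigid}
Let $S$ be a strongly $F$-regular quasicone and $S'$ a pointed divisorial $S$-algebra graded by $\ZZ/p\ZZ$. If $s(S')>1/p$, then the pullback $\Cl(S) \to \Cl(S')$ is surjective.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split} and its proof, $S'$ is a strongly $F$-regular quasicone whose positive grading is compatible with the $\ZZ/p\ZZ$-grading. As $S \subseteq S'$ is purely inseparable of degree $p$, the cokernel of the pullback is killed by $p$.

Let $\mathfrak{q} \subseteq S'$ be a singular prime of height two. It defines a component of the singular locus and is thus contained in the ideal of the vertex. Free ranks do not drop under localization, so $s(S'_{\mathfrak q})>1/p$. The class group of a two-dimensional strongly $F$-regular local ring is finite~\cite[Cor.~3.2]{Po}. By Lemma~\ref{lem:finite}, the order of $\Cl(S'_{\mathfrak q})$ is less than $p$. Consequently, the $(p-1)!$-fold of any class on $S'$ is Cartier in codimension two. Since $(p-1)!$ is prime to $p$, it suffices to show that all classes which are Cartier in codimension two are pullbacks.

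Represent such a class by a reflexive module $L$ which is graded for the positive grading. Let $U \subseteq \Spec S'$ be the open set where $L$ is invertible. Its complement has codimension at least three and $S'$ is Cohen--Macaulay, so $H^1(U,\OO_U)=0$. Let $\partial$ be the derivation of $S'$ which multiplies the component of degree $w \in \ZZ/p\ZZ$ by $w$. Local trivializations of $L$ on $U$ give $k$-linear operators $\nabla$ with
$$
\nabla(fl) \ = \ \partial(f) \, l + f \, \nabla(l).
$$
Their differences form a cocycle with values in $\OO_U$. Hence they can be corrected so as to glue to such an operator on $L = \Gamma(U,L)$.

Since $\partial$ preserves the positive grading, we may replace $\nabla$ with its component of degree zero. Then it acts on the finite-dimensional graded pieces of $L$ and has an eigenvector $l_0$. The divisorial ideal
$$
I \ := \ \{f \in S'; \ fL \subseteq S'l_0\}
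$$
is isomorphic to the dual of $L$. The module $S'l_0$ is stable under $\nabla$, so the formula $\partial(f)l = \nabla(fl)-f\nabla(l)$ shows $\partial(I) \subseteq I$. This means that $I$ is $\ZZ/p\ZZ$-homogeneous. Over each prime of $S$ of height one, $S'$ has homogeneous units in all degrees, so there $I$ is generated by $I \cap S$. Thus the divisor of $I$ is a pullback.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
We prove~(i). Let $X=\Spec R$, let $S$ be the tame cover with Galois group $\Gamma$, and let $A$ be the Cox ring of $S$. The torsion subgroup $E \subseteq \Cl(S)$ is a $p$-group of order at most $1/s(S) < p^2$. Let $S' \subseteq A$ be the subalgebra given by $E$. We show that $A$ is factorial and that $S'$ equals the ring $R_m$ of Proposition~\ref{prop:tower}.

\medskip
\noindent
\emph{Case 1}: $E=0$.
Then $A$ is factorial by Lemma~\ref{lem:lattice}~(i). The kernel of $\Cl(S_i) \to \Cl(S)$ is killed by the degree of the extension, which is prime to $p$. So no $\Cl(S_i)$ has $p$-torsion. Inductively, we obtain $R_i=S_i$ for all $i$, and thus $R_m=S=S'$.

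\medskip
\noindent
\emph{Case 2}: $|E|=p$.
Here $s(S') = p \, s(S) > 1/p$. By Lemmas~\ref{lem:split}~(ii) and~\ref{lem:lattice}~(i), the group $\Cl(A)$ is the cokernel of $\Cl(S) \to \Cl(S')$. It vanishes by Lemma~\ref{lem:rigid}. Let $D$ represent a generator of $E$ and write $pD = \div(a)$. Then $S'$ is the normalization of $S$ in the field obtained by adjoining $a^{1/p}$. The pullback of $D$ to $R_m \supseteq S$ is principal, because $\Cl(R_m)$ is torsion free. As $R_m^*=k^*$, we see that $a$ is a $p$-th power in the fraction field of $R_m$. Thus $S' \subseteq R_m$. By Proposition~\ref{prop:tame}, the degree of $R_m$ over $S$ is a power of $p$ and equals $s(R_m)/s(S)<p^2$. We conclude $S'=R_m$.

\medskip

In both cases, $A$ is a factorial pointed divisorial $R_m$-algebra graded by a lattice. By Lemma~\ref{lem:lattice}~(i), it is the Cox ring of $R_m$. So $\Spec A = X_\ell$.

Let $H := \Spec k[\Cl(S)]$ act on $X_\ell$ via the grading of $A$. By uniqueness of the Cox ring, every $\gamma \in \Gamma$ lifts to an automorphism $\tilde\gamma$ of $A$ with $\tilde\gamma(A_w) = A_{\gamma w}$. Such a lift normalizes $H$. Two lifts differ by a graded $S$-automorphism of $A$. This acts on each $A_w$ by an element of $S^*=k^*$ and hence belongs to $H(k)$. Therefore the disjoint union $G$ of the cosets $H\tilde\gamma$ is a group scheme acting on $X_\ell$, and we have an exact sequence
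$$
1 \ \longrightarrow \ H \ \longrightarrow \ G \ \longrightarrow \ \Gamma \ \longrightarrow \ 1.
$$
So $G$ is solvable and linearly reductive, and $A^G = S^\Gamma = R$. Over the smooth locus $U \subseteq X$, the cover $\Spec S \to X$ is a $\Gamma$-torsor. Its total space is smooth, so all $A_w$ are invertible on it, and $X_\ell \to \Spec S$ is an $H$-torsor there. Hence $X_\ell \to X$ is a $G$-torsor over $U$. The preimage of $X \setminus U$ has codimension at least two by Lemma~\ref{lem:lattice}~(i) and finiteness of $R \subseteq S'$. This proves~(i).

We turn to~(ii). Replacing $y+v$ by a new variable $v$ identifies $\Spec P_2$ of Type~A with the hypersurface $X$ in question. So $s(X) = 1/p^2$ and $\Cl(X) \cong \ZZ/p\ZZ$. The diagonal torus of dimension three which scales the three monomials of the equation equally acts with complexity one.

Assume that $X \cong X' \quot G$ is a solvable presentation with torsor $U' \to U$. By Nagata's theorem~\cite[12.56]{Mi}, the unit component $G^0$ is diagonalizable and $G/G^0$ has order prime to $p$. If $G \ne G^0$, then solvability provides a factor group $\mu_r$ of $G$ with a prime $r \ne p$, and hence a connected $\mu_r$-torsor over $U$. But $H^1_{\text{\'et}}(U,\mu_r)=0$, since $\OO(U)^*=k^*$ and $\Pic(U) \subseteq \ZZ/p\ZZ$. Thus $G$ is diagonalizable.

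It follows that $\OO(X') = \OO(U')$ is a divisorial $P_2$-algebra graded by the character group of $G$. It is pointed, because its units are constant. Its grading group is therefore trivial or equal to $\Cl(P_2)$, which means that $\OO(X')$ is isomorphic to $P_2$ or to $P_1$. By Lemma~\ref{lem:classgroups}, neither of these rings is factorial, a contradiction.
\end{proof}

\end{document}
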